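\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Per}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Periods of curves of genus six over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the period isomorphism of Artebani and Kond\=o for non-special curves of genus six holds over $\bbZ[1/2]$, and that it fails at the prime $2$. We find the exact domain of the period map over $\bbZ$, and we obtain an isomorphism over $\bbZ$ after replacing the curves by K3 double covers.
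\end{abstract}
\maketitle

\section*{Introduction}
This paper determines over which ring the period isomorphism of Artebani and Kond\=o \cite{AK} is valid.

Call a smooth curve of genus six \emph{special} if it is hyperelliptic, trigonal, bi-elliptic or a plane quintic, and let $\M_6^\circ\subset\M_6$ be the coarse moduli space of the remaining curves. Such a curve $C$ is a member of $|-2K_Y|$ on a unique weak Del Pezzo surface $Y$ of degree five. Over $\bbC$ the double cover $X_C\to Y$ with branch curve $C$ is a K3 surface. By \cite[Theorem 1]{AK}, its period gives an isomorphism $\Per$ of $\M_6^\circ\otimes\bbC$ onto the complement of the discriminant divisor in an arithmetic quotient $\D/\Gamma$ of type IV. The same theorem gives birational maps $\Per^*$ and $\Per^{**}$ to finite covers $\D/\Gamma^*$ and $\D/\Gamma^{**}$. They are defined on the space $\mathcal W^\circ$ of non-special curves with a $g^2_6$, and on the space $\widetilde\M_6$ of their plane models with the four double points ordered.

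The three quotients have integral canonical models $\M,\M^*,\M^{**}$ over $\bbZ[1/2]$. In each of them let $\HH$ be the Zariski closure of the discriminant. Our main result (Theorem \ref{main}) is that the period maps extend to isomorphisms of $\bbZ[1/2]$-schemes
$$\M_6^\circ\cong\M\setminus\HH,\qquad \mathcal W^\circ\cong\M^*\setminus\HH,\qquad \widetilde\M_6\cong\M^{**}\setminus\HH.$$
In particular, a non-special curve over a number field has potentially good non-special reduction at an odd prime if and only if its period reduces to a point of $\M\setminus\HH$. The first map is an isomorphism of stacks precisely where $-K_Y$ is ample (Theorem \ref{stack}).

The prime $2$ has to be inverted. We extend $\M$ and $\M^{**}$ over $\bbZ$ by normalization. Then $\Per$ is regular at $C$ if and only if $C$ is non-special and $X_C$ has at most rational double points, and $\Per$ contracts the $15$-dimensional variety $\M_6\otimes\bbF_2$ to dimension $9$ (Theorem \ref{domain}). The failure does not come from the choice of model: the genus six curve
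$$(x^3+y^3)^2+x^3z^3+xyz^4=0$$
has good non-special reduction at $2$, whereas the inertia group at $2$ has infinite image on the cohomology of its K3 surface (Theorem \ref{example}). A version of the third isomorphism does hold over $\bbZ$, with the double covers in place of their branch curves. This is part of Theorem \ref{main}. It describes one component of $\M^{**}\otimes\bbF_2$, and we do not determine whether there are others.

Over $\bbC$, the map $\Per$ has been studied further by Goluboff \cite{Go} through stable pairs and by Zhao \cite{Za} through K-moduli. Arithmetic questions on period maps of this kind were raised by Kudla and Rapoport \cite{KR}, and orbifold questions were treated for several ball quotients by Zheng \cite{Zh}. The closest earlier work is that of Achter \cite{Ac}, who extends such maps to morphisms into integral canonical models, building on \cite{MP1}. The existence of $\Per$ as a morphism over $\bbZ[1/2]$ belongs to his theory. What we add is the exact image in every odd characteristic, hence the isomorphism, and the analysis at $2$. Surjectivity results for periods of K3 surfaces, with restrictions on the characteristic, are found in \cite{Ma,BY,DH}. We do not use them. Instead we show that the period map is an affine morphism, so that it can only omit divisors. The use of a diverging volume to control degenerate surfaces follows an idea of Looijenga and Swierstra \cite{LS}.

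Section 1 constructs parameter spaces for curves and double covers in all characteristics. Section 2 introduces the integral models and shows that the period map of double planes is affine. The isomorphisms are proved in section 3, and section 4 deals with curves in characteristic two.\\

\noindent\emph{Notation.} Lattices are denoted as in \cite{AK}.\\
- For a prime $p$ we put $k=\overline{\bbF}_p$ and write $R$ for the valuation ring of $\overline{\bbQ}_p$. We fix an isomorphism $\overline{\bbQ}_p\cong\bbC$. Every $k$-point of a flat $\bbZ$-scheme of finite type lifts to an $R$-point.\\
- A surface is \emph{RDP} if it has at most rational double points.\\
- Zariski's main theorem is used in this form: a separated, quasi-finite, birational morphism from an integral scheme to a normal one is an open immersion.

\section{Curves of genus six and double planes}
\subsection{Plane models}
A \emph{tower} is a sequence $Y=Y_4\to\dots\to Y_0=\bbP^2$ of four blow-ups of points. Towers are parametrized by a smooth $\bbZ$-scheme with irreducible geometric fibres of dimension $8$. Let $e_0,\dots,e_4$ be the usual basis of $\Pic Y$. We regard sections of $-nK_Y$ as ternary forms of degree $3n$.

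If $-K_Y$ is nef, then $Y$ is a weak Del Pezzo surface. In any characteristic $H^1(-nK_Y)=0$ for $n\ge0$, and the anticanonical model $\bar Y\subset\bbP^5$ is arithmetically Gorenstein \cite{De}. By the Buchsbaum--Eisenbud theorem its ideal is generated by the five Pfaffians of a skew $5\times5$ matrix of linear forms.

Let $P$ be the $\bbZ$-scheme of pairs $(Y,q)$, where $Y$ is a tower and $q\in H^0(-2K_Y)$ defines a smooth connected curve $C\subset Y$. The next statement is classical over $\bbC$ (see \cite{AH,Sc}). We give a proof which is independent of the characteristic.

\begin{proposition}\label{curves}
The scheme $P$ is smooth over $\bbZ$, with irreducible geometric fibres of dimension $24$. The map $P\to\M_6$ is open and its image is $\M_6^\circ$. For a non-special curve $C$ the embedding $C\subset Y$ is unique, every $g^2_6$ on $C$ comes from a point of $P$, and the fibre of $P$ over $C$ consists of finitely many $\GL_3$-orbits of dimension $9$.
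\end{proposition}
\proof
Let $(Y,q)$ be a geometric point. Since $C$ is irreducible and $C^2=20$, the class $-K_Y$ is nef. So $P$ is open in a vector bundle of rank $16$ over an open set of towers, and its fibres are non-empty by Bertini's theorem.

The curve $C$ misses the $(-2)$-curves. By adjunction it is a canonical curve of genus six, cut out on $\bar Y$ by a quadric. Being an intersection of quadrics, it is neither trigonal nor a plane quintic. Let $I'$ be the smallest subspace of $I_2(C)$ such that $I'\otimes H^0(K_C)$ contains all linear syzygies. Restricting a syzygy to the integral surface $\bar Y$ shows that $I'\subset I_2(\bar Y)$. Equality holds: otherwise a row of the skew matrix would vanish after a change of basis, and so would four of the Pfaffians. Thus $C$ determines $\bar Y$ and $Y$. If $C$ were a double cover of an elliptic curve, $K_C$ would be the pull-back of a line bundle of degree five. The five Pfaffians of the corresponding elliptic quintic would then span $I'$, and $\bar Y$ would be an elliptic cone. Hence $C$ is non-special.

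Conversely, a non-special curve $C$ has a $g^2_6$ by \cite{KL}. Any $g^2_6$ on $C$ is complete and has no base point, because $C$ is neither hyperelliptic nor a plane quintic. It cannot map $C$ with degree $3$ onto a conic or with degree $2$ onto a cubic, so its image is a sextic. Projection from a point of multiplicity $\ge3$ would give a pencil of degree $\le3$. The sextic therefore has exactly four double points, possibly infinitely near, and blowing them up gives a point of $P$.

The surface $Y$ has finitely many negative curves, hence finitely many tower structures up to projectivities, and $C$ has finitely many automorphisms. This gives the assertion on orbits. So $P\to\M_6$ is equidimensional with normal target, and it is open by \cite[14.4.4]{EGA}.
\qed

\subsection{Double planes}\label{planes}
Let $V$ be the affine space over $\bbZ$ of equations
$$f=w^2+lw-q,$$
where $l$ and $q$ are ternary forms of degrees $3$ and $6$. Let $X_f\subset\bbP(1,1,1,3)$ be the surface $f=0$, and $\omega_f$ the residue form generating its dualizing sheaf. The group $G=G_u\rtimes\GL_3$ acts on $V$, where $G_u$ consists of the substitutions $w\mapsto w+m$ with $m$ a cubic form.

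Let $V^\circ$ be the open set where $X_f$ is RDP. For $f\in V^\circ$ the minimal resolution of $X_f$ is a K3 surface with a nef class $h$ of degree two. The section ring of $h$ recovers the orbit of $f$, and the stabilizer of $f$ is finite.

We will use the following criterion. An integral projective Gorenstein surface, whose dualizing sheaf is generated by a form $\omega$, is RDP if and only if $\omega$ is regular on a smooth projective model. Indeed, in the non-normal case $\omega$ has a pole along the conductor, and in the normal case this is the definition of canonical singularities.

\begin{lemma}\label{forms}
Every geometric point of $V\setminus V^\circ$ is $G$-equivalent to an equation of one of the following types, where $x,y$ are affine coordinates on $\bbP^2$:
\begin{itemize}
\item[$a)$] $g\mid l$ and $g^2\mid q$ for a form $g$ of positive degree;
\item[$b)$] $l$ and $q$ have order at least $2$ and $4$ at the origin;
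\item[$c)$] $l$ and $q$ have order at least $3$ and $6$ when $x,y$ have weights $2,1$.
\end{itemize}
\end{lemma}
\proof
If $X_f$ is not reduced, then $f$ is equivalent to $w^2$. If it is reduced but not normal, its normalization is a flat double cover of $\bbP^2$. Line bundles on $\bbP^2$ have no $H^1$, so this cover has an equation $w'^2+l'w'=q'$, with $w=gw'+m$ and $\deg g>0$. This is type $a)$.

Otherwise place an isolated non-rational singularity at $x=y=w=0$. We apply the recognition of rational double points in \cite[\S24]{Li}, which holds in all characteristics. The quadratic part of $f$ is a square, or else the point has type $A_n$. After changing $w$, the forms $l,q$ thus have order at least $2,3$. If the cubic part of $q$ vanishes, we have type $b)$. If not, it is a cube, or else the point has type $D_n$, and we take it to be $x^3$. The part of $f$ in $w^2,wy^2,y^4$ is a square, or else the point is $E_6$. A substitution $w\mapsto w+cy^2$ then removes $wy^2$ and $y^4$. Finally $xy^3$ and $y^5$ do not occur, or else the point is $E_7$ or $E_8$. This is type $c)$.
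\qed

\begin{lemma}\label{quot}
Let $A$ be an affine $G$-scheme of finite type over $\bbZ$ with an equivariant morphism to $V^\circ$. Then $\Spec\OO(A)^G$ is of finite type and is a geometric quotient of $A$.
\end{lemma}
\proof
The statement is local on $\Spec\bbZ$. Away from $2$ let $A_0\subset A$ be defined by $l=0$, so that $G_u\times A_0\cong A$. Near $2$ let $A_0$ be defined by the vanishing in $q$ of the ten monomials which are squares. The fibres of $G_u\times A_0\to A$ are then given by ten quadratic equations in the ten coefficients of $m$. Modulo $2$ their leading forms are the squares of these coefficients. So this map is finite, flat and surjective over a neighbourhood of $2$.

In both cases $G_u$ induces a finite locally free groupoid on $A_0$. Hence $\Spec\OO(A)^{G_u}$ is of finite type and is a geometric quotient \cite[V, 4.1]{SGA}. The reductive group $\GL_3$ acts on it with finite stabilizers, and Seshadri's theorem \cite{Se} finishes the proof.
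\qed

\subsection{Double covers of weak Del Pezzo surfaces}
Let $X\to Y$ be a flat double cover of a smooth family of surfaces, with local equation $w^2+lw=q$. Its \emph{singular scheme} is the subscheme of $X$ defined by the three relative partial derivatives. Given a section of this scheme, translate $w$ so that it vanishes on the section. Then $l\in I$ and $q\in I^2$, where $I$ is the ideal of the image section in $Y$. Let $e$ be a local equation of the exceptional divisor of the blow-up $Y'$ of $I$. The equations
$$w'^2+(l/e)w'=q/e^2,\qquad w'=w/e,$$
define a flat double cover $X'\to Y'$, which has the same residue form as $X$.

Start with $V_0=V^\circ$ and the universal double plane $X_0\to Y_0$. Let $V_{i+1}$ be the singular scheme of $X_i$ over $V_i$, and let $X_{i+1}\to Y_{i+1}$ be obtained as above from the tautological section over $V_{i+1}$. We define $N\subset V_4$ as the locus where $X_4$ is smooth and $-K_{Y_4}$ is nef. The $G$-orbits in $N$ thus correspond to K3 double covers of weak Del Pezzo towers. Completing the square gives
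$$N\cong G_u\times P\quad\text{over }\bbZ[1/2].$$

\begin{proposition}\label{covers}
The locus $N$ is open in $V_4$ and is smooth over $\bbZ$, with non-empty irreducible geometric fibres. The morphism $N\to V^\circ$ is affine and quasi-finite.
\end{proposition}
\proof
By the criterion of \S\ref{planes} all fibres of the $X_i$ are RDP, so each $V_{i+1}\to V_i$ is finite. Let $N'\subset V_4$ be the open set where $X_4$ is smooth. We show that $N'\to V_4$ and $N\to N'$ are affine open immersions. By flat descent it is enough that, over each complete strict local ring, the complement is the zero set of one function.

The complement of $N'$ is the image of $V_5$. Near each singular point of the closed fibre, $V_5$ is defined by four equations in a smooth family of threefolds. Three general linear combinations of them have an isolated zero on the closed fibre, so they define a finite flat scheme over the base. Take the norm of the fourth equation from this scheme. The product of these norms over the singular points defines the image of $V_5$.

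Next let $\pi:X\to Y$ be a geometric point of $N'\setminus N$, and let $E\subset Y$ be an irreducible curve with $K_YE>0$. It is a fixed component of $|-K_Y|$, so it is exceptional or lies over a line or a conic. Hence $E\cong\bbP^1$ and $E^2\le-3$. On the K3 surface $X$ we have $\chi(\OO_{\pi^*E})=-E^2\ge3$, so $\pi^*E$ is not reduced. Therefore $\pi^*E=2E'$, where $E'$ is a $(-2)$-curve, and $E^2=-4$. On a tower this forces $E\sim e_1-e_2-e_3-e_4$. So $N'\setminus N$ is the closed set where this class is effective.

The normal bundle of $E'$ has $h^0=0$ and $h^1=1$. Thus the locus of the base over which $E'$ deforms is defined by one equation. It is disjoint from $N$, since $E'\cdot\pi^*K_Y>0$. It contains the complement of $N$: along a specialization inside this complement, the $(-4)$-curve specializes to $E$ and its reduced inverse image specializes to $E'$. This proves affineness.

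Finally, consider quadruples $(Y,l,q,m)$, with $Y$ a weak Del Pezzo tower, $l\in H^0(-K_Y)$, $q\in H^0(-2K_Y)$ and $m$ a cubic form, such that the cover $w^2+lw=q$ of $Y$ is smooth. They form an open set in a vector bundle over an open set of towers. The equation $(w+m)^2+l(w+m)-q$ gives a map to $N$. This map is the torsor of splittings of $\pi_*\OO_X\to\pi_*\OO_X/\OO_Y=\omega_Y$, and splittings exist because $H^1(-K_Y)=0$. Hence $N$ is smooth with irreducible fibres. They are non-empty in odd characteristic by Proposition \ref{curves}. In characteristic two take $-K_Y$ ample and $l\ne0$. A singular point lies on the surface $l=0$ in the total space of $-K_Y$, and each point of that surface imposes three conditions on $q$. So a general $q$ gives a smooth cover.
\qed

\section{Integral models and period maps}
\subsection{Complex periods}\label{complex}
Let $S=A_1(-1)\oplus A_1^4\subset L_{K3}$, with orthogonal basis $s_0,\dots,s_4$, and let $T=S^\perp$. The domain $\D$ is the period domain of $T$, and $\Gamma=\mathrm O(T)$. The subgroup $\Gamma^{**}$ is the kernel of the surjection $\Gamma\to\mathrm O(q_T)\cong S_5$, and $\Gamma^*$ is the inverse image of the stabilizer $S_4$ of the class corresponding to $s_0/2$. The discriminant is the image of the hyperplanes orthogonal to the $(-2)$-vectors of $T$.

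For $(Y,q)\in P(\bbC)$ let $\pi:X_C\to Y$ be the cover $w^2=q$. The marking $s_i\mapsto\pi^*e_i$ defines a period morphism
$$\Per^{**}:P_\bbC\longrightarrow\D/\Gamma^{**}.$$
By \cite[Theorem 1]{AK} it is birational modulo $\GL_3$, it is equivariant for the change of marking, and it induces $\Per^*$ and $\Per$.

Its image is the whole complement of the discriminant. Indeed, by the proof of that theorem, the points of this complement are the periods of the covers $X_C\to Y$ marked by an isometry $S\cong\pi^*\Pic Y$. The Weyl group $W(A_4)$ surjects onto $\mathrm O(q_S)$, so we may assume that the marking respects the canonical class. Reflections in the $(-2)$-curves of $Y$ then turn it into the marking of a tower \cite[\S8.2]{Do}. They lift to products of two reflections in $(-2)$-curves of $X_C$, so they do not change the period.

Let $\F_\bbC$ be the period space of K3 surfaces of degree two, attached to $\Lambda=s_0^\perp$. The inclusion $T\subset\Lambda$ gives finite maps
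$$\kappa:\D/\Gamma^{**}\longrightarrow\D/\Gamma^*\longrightarrow\F_\bbC.$$
The second is generically injective, since an isometry of $\Lambda$ relating two very general points of $\D$ preserves $T$ and restricts to an element of $\Gamma^*$.

\subsection{Integral models}
These varieties are coarse spaces of Shimura stacks for $\SO(T)$ and $\SO(\Lambda)$, defined over $\bbQ$. The level is hyperspecial at all odd primes for $T$, and at all primes for $\Lambda$. We use the following known results.
\begin{itemize}
\item[(M1)] The stacks have smooth integral canonical models, with normal coarse spaces $\F$ over $\bbZ$ and $\M^{**}$, $\M^*=\M^{**}/S_4$, $\M=\M^{**}/S_5$ over $\bbZ[1/2]$. The map $\kappa$ extends to a finite morphism over $\bbZ[1/2]$ \cite{Ki,KM,MP2}.
\item[(M2)] The geometric fibres of $\M^{**}$ over $\bbZ[1/2]$ are irreducible. For every $p$, a power of the Hodge bundle descends to an ample line bundle on $\F\otimes\bbZ_{(p)}$. These are consequences of the toroidal and minimal compactifications of \cite{MP3}.
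\item[(M3)] The period map extends to a quasi-finite morphism over $\bbZ$ from the stack of K3 surfaces with a nef class of degree two to $\F$. Primitive $\ell$-adic cohomology is, up to a twist, the pull-back of a lisse sheaf on the Shimura stack over $\bbZ[1/\ell]$. See \cite{MP1}, and for the prime $2$ see \cite[Appendix A]{KM} and \cite{IIK}.
\end{itemize}
We extend $\M^{**}$ over $\bbZ$ as the normalization of $\F$ in $\M^{**}_\bbQ$. The five points of $\M^*$ above a point of $\M$ give a finite map from $\M$ to $\F^5/S_5$ over $\bbZ[1/2]$. We extend $\M$ over $\bbZ$ as the normalization of $\F^5/S_5$ in $\M_\bbQ$. By (M1) nothing changes over $\bbZ[1/2]$.

\begin{lemma}\label{rational}
The maps $\Per,\Per^*,\Per^{**}$ are defined over $\bbQ$.
\end{lemma}
\proof
By (M3), $\kappa\circ\Per^{**}$ is defined over $\bbQ$. Since $\M^*_\bbC\to\F_\bbC$ is generically injective, a conjugate of $\Per^{**}$ by an automorphism of $\bbC$ equals $g\circ\Per^{**}$ for some $g\in S_4$. Both maps commute with the permutations of the four nodes, so $g$ is central and $g=1$. The other two maps are induced by $\Per^{**}$.
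\qed

\subsection{Periods of double planes}
\begin{lemma}\label{graph}
Let $A,A'$ be separated schemes of finite type over $\bbZ$, with $A$ integral, normal and flat. Let $\phi:A_\bbQ\to A'_\bbQ$ be a morphism and let $a\in A(k)$. Assume that $\phi$ carries the $R$-points lifting $a$ to $R$-points of $A'$, and that these have only finitely many reductions. Then $\phi$ is regular at $a$.
\end{lemma}
\proof
The closure of the graph is flat over $\bbZ$, so its $k$-points lift to $R$. Its fibre over $a$ is therefore finite and non-empty. Apply Zariski's main theorem to the open set where it is quasi-finite over $A$.
\qed

\begin{proposition}\label{affine}
The periods of double planes define a morphism $\rho:V^\circ\to\F$ over $\bbZ$. It is affine, and its geometric fibres are finite unions of $G$-orbits.
\end{proposition}
\proof
The complex period map is a morphism on $V^\circ_\bbC$, defined over $\bbQ$ by (M3). The surface given by an $R$-point of $V^\circ$ has a simultaneous resolution \cite{Ar}. By (M3) its period is an $R$-point of $\F$, which reduces to the period of the special fibre. So $\rho$ exists by Lemma \ref{graph}. The assertion on fibres follows from (M3) and \S\ref{planes}.

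To prove affineness we work over $\bbZ_{(p)}$. By (M2), $\F$ is covered by affine open sets $\F_F=\{F\ne0\}$, where $F$ is a section of a power $\lambda^n$ of the Hodge bundle, $n>0$. The set $V^\circ$ contains the one-nodal double planes and meets the fibre over $p$, so its complement has codimension at least two. Since $V$ is factorial, $\rho^*\lambda^n$ has a generator $\tau$, and $\rho^*F=\tilde F\tau$ for a polynomial $\tilde F$ on $V$. We claim that $\tilde F$ vanishes on $V\setminus V^\circ$. Granting this, $\rho^{-1}(\F_F)=\{\tilde F\neq0\}$ is affine.

Suppose first that $f_0\in V(\bbC)$ and $\tilde F(f_0)\ne0$. As $\F_F$ is affine, $\rho$ extends to $\{\tilde F\ne0\}$ by normality. Hence the Petersson norm $\|F\|(\rho(f))$ is bounded near $f_0$. On $V^\circ(\bbC)$ we have $\tau=u\,\omega_f^n$ for a holomorphic unit $u$, which extends to a unit on $V(\bbC)$. For smooth $X_f$ we thus have, up to a positive constant,
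$$\|F\|(\rho(f))^2=|u(f)\tilde F(f)|^2\left(\int_{\bbC^2}\frac{|dx\wedge dy|^2}{|l^2+4q|}\right)^{n}.$$
By Fatou's lemma the integral is finite for $f_0$. But it diverges for every equation in Lemma \ref{forms}, and so for its $G$-translates. In type $a)$ the denominator is divisible by $|g|^2$. In types $b)$ and $c)$, all small dyadic shells around the origin, for the weights $(1,1)$ and $(2,1)$ respectively, contribute at least a fixed positive amount. This proves the claim in characteristic zero.

An equation over $k$ of one of the three types lifts to an equation over $R$ of the same type, and $G(R)\to G(k)$ is surjective. So every point of $(V\setminus V^\circ)(k)$ has a lift on which $\tilde F$ vanishes. The claim follows.
\qed

\section{The period isomorphism}
\subsection{Moduli spaces}
\begin{theorem}\label{main}
$a)$ The geometric quotient $N/G$ exists, and $\Per^{**}$ extends to an isomorphism of $\bbZ$-schemes
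$$N/G\cong\M^{**}\setminus(\HH\cup\mathcal V),$$
where $\mathcal V$ is the union of all irreducible components of $\M^{**}\otimes\bbF_2$ except one.

$b)$ Over $\bbZ[1/2]$ put $\widetilde\M_6=P/\GL_3$. The maps $\Per,\Per^*,\Per^{**}$ extend to isomorphisms of $\bbZ[1/2]$-schemes
$$\M_6^\circ\cong\M\setminus\HH,\qquad \mathcal W^\circ\cong\M^*\setminus\HH,\qquad \widetilde\M_6\cong\M^{**}\setminus\HH.$$
\end{theorem}
\proof
By Lemma \ref{rational} there is a $G$-invariant period map $N_\bbQ\to\M^{**}_\bbQ$. Its composite with $\kappa$ is the generic fibre of $N\to V^\circ\to\F$. Since $N$ is normal and $\kappa$ is finite, it extends to an invariant morphism $N\to\M^{**}$. By Propositions \ref{covers} and \ref{affine} this morphism is affine, and its fibres are finite unions of orbits.

Apply Lemma \ref{quot} over the affine open subsets of $\M^{**}$. We obtain the quotient $N/G$ and an affine quasi-finite morphism $N/G\to\M^{**}$. It is birational by \S\ref{complex}, hence an open immersion by Zariski's main theorem. As it is affine, the complement of its image has pure codimension one \cite[21.12.7]{EGA}. By \S\ref{complex} the horizontal components of the complement make up $\HH$. The other components are components of fibres over primes. Each fibre of $N/G$ is non-empty and irreducible, so it meets exactly one component of the corresponding fibre of $\M^{**}$. For odd $p$ there is no other component, by (M2). This proves $a)$ and the third isomorphism in $b)$.

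We now work over $\bbZ[1/2]$. The maps from $P$ to $\mathcal W^\circ$ and $\M_6^\circ$ factor through $\widetilde\M_6=\M^{**}\setminus\HH$. They are invariant under $S_4$ and $S_5$ respectively, since this holds over $\bbC$. We get birational morphisms
$$\M^*\setminus\HH\to\mathcal W^\circ,\qquad\M\setminus\HH\to\M_6^\circ,$$
which are surjective and quasi-finite by Proposition \ref{curves}. By Zariski's main theorem it remains to see that the targets are normal. Both are coarse spaces of smooth stacks. For $\M_6^\circ$ this is well known. For $\mathcal W^\circ$, Serre duality identifies a $g^2_6$ on a non-special curve with a complete base point free $g^1_4$, that is, with a map of degree four to a curve of genus zero. Such a map is separable in odd characteristic. Its normal sheaf is then torsion, and its deformations are unobstructed.
\qed

\subsection{Moduli stacks}
We continue over $\bbZ[1/2]$. Let $\mathfrak M_6^\circ$ be the stack of non-special curves. Let $\mathfrak M$ be the Shimura stack with coarse space $\M$ and complex fibre $[\D/\SO(T)]$. Denote by $Z\subset\M_6^\circ$ the locus of curves for which $-K_Y$ is not ample.

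\begin{theorem}\label{stack}
The inverse of $\Per$ lifts to a morphism $\mathfrak M\setminus\HH\to\mathfrak M_6^\circ$. The largest open set over which this is an isomorphism is the complement of $Z$.
\end{theorem}
\proof
We use purity as in \cite[\S2.4]{AV}. Consider a morphism from a regular stack to the coarse space of a separated Deligne--Mumford stack. If it lifts to the stack outside codimension two, then the lift extends uniquely. Indeed, the target is \'etale locally the quotient of an affine scheme by a finite group. The torsor extends by purity of the branch locus, and the equivariant map extends by normality.

Curves with non-trivial automorphisms have codimension at least two in $\M_6$, so the required morphism exists. For the same reason it has an inverse exactly away from the divisors along which $\mathfrak M$ has non-trivial stabilizers. No such divisor is vertical: for odd $p$, an automorphism of finite order of a discrete valuation ring with uniformizer $p$ is trivial if it is trivial modulo $p$. The horizontal ones come from reflections of $T$ \cite[\S2]{GHS}. Since $T$ is $2$-elementary, those outside $\HH$ are given by the vectors $r$ with $r^2=-4$ and $r/2\in T^*$.

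Over $\bbC$ these vectors define $Z$ (compare \cite[\S3]{AK}). A $(-2)$-curve of $Y$ splits in $X_C$ as $E'+E''$, and $E'-E''$ is such a vector. Conversely, let $r$ be orthogonal to the period. The discriminant group of $S$ has ten elements of norm $1$ \cite[Lemma 3]{AK}, namely the classes $\pi^*\alpha/2$ for the roots $\alpha\in K_Y^\perp$. Hence some $(r+\pi^*\alpha)/2$ is an integral algebraic $(-2)$-class orthogonal to $\pi^*K_Y$, and $-K_Y$ is not ample.

Finally, $Z$ is the closure of $Z_\bbQ$. It is closed because $P\to\M_6^\circ$ is open and surjective. For a point of $Z$, two centres of the tower are infinitely near or three are collinear. We can lift the tower to $R$ keeping one such relation, and $q$ lifts because $H^1(-2K_Y)=0$.
\qed

\section{Curves in characteristic two}
\subsection{The domain of the period map}
For a non-special curve $C$ in any characteristic, $X_C$ denotes the cover $w^2=q$ of $Y$. It is smooth in characteristic different from two, and inseparable over $Y$ in characteristic two. Map $P$ to $V$ by $(Y,q)\mapsto w^2-q$, and let $P^\circ$ be the inverse image of $V^\circ$. By the criterion of \S\ref{planes}, $(Y,q)\in P^\circ$ if and only if $X_C$ is RDP.

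\begin{lemma}\label{nodes}
The complement of $P^\circ$ in $P$ has codimension at least two.
\end{lemma}
\proof
We must show that $P^\circ$ meets the irreducible fibre over $2$. Take $-K_Y$ ample, hence very ample, so that $-2K_Y$ generates $2$-jets. The surface $w^2=q$ is smooth or has a node above a point unless the coefficients of $x$, $y$ and $xy$ in the local expansion of $q$ all vanish. These are three conditions, so for general $q$ they hold at no point of $Y$.
\qed

\begin{theorem}\label{domain}
The rational map $\Per:\M_6\dashrightarrow\M$ over $\bbZ$ is regular at $C$ if and only if $C$ is non-special and $X_C$ is RDP. In particular it is defined on a dense open subset of $\M_6\otimes\bbF_2$. The image of this subset has dimension $9$.
\end{theorem}
\proof
Both conditions on $C$ are open, so it suffices to compare them at closed points.

\emph{Special curves.} Suppose that $\Per$ is regular on an open set $B\subset\M_6\otimes\bbC$. The divisor $\HH_\bbC$ is $\bbQ$-Cartier, and its inverse image lies in the special locus, which has codimension two. So this inverse image is empty. Then $\Per^{-1}\circ\Per:B\to\M_6^\circ$ is defined and is the identity, so $B$ contains no special curve. A special curve over $k$ lifts to a special curve over $R$: lift its equation as a plane quintic, as a divisor on a Hirzebruch surface, or as a double cover of a curve of genus $\le1$. Hence $\Per$ is regular at no special curve.

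\emph{Sufficiency.} Let $C$ be non-special over $k$, with $X_C$ RDP, and consider any lift of $C$ to $R$. By \S\ref{complex}, the five points of $\F(\overline{\bbQ}_p)$ attached to its generic fibre are periods of sextic models. Each $g^2_6$ on the generic fibre specializes to a complete base point free $g^2_6$ on $C$. So each of these sextics has a model over $R$ which reduces to one of the finitely many sextic models of $C$. Their double planes lie in $V^\circ$. By Proposition \ref{affine} the five periods are $R$-points, with finitely many possible reductions. Since $\M$ is finite over $\F^5/S_5$, Lemma \ref{graph} shows that $\Per$ is regular at $C$.

\emph{Necessity.} Let $\Per$ be regular at a non-special curve $C$, and let $y\in P$ lie over $C$. Since $P$ is normal and $\F^5\to\F^5/S_5$ is finite, $\kappa\circ\Per^{**}$ is regular at $y$. It maps a neighbourhood $B$ of $y$ into an affine open set $\F'\subset\F$. The scheme $\rho^{-1}(\F')$ is affine, so by Lemma \ref{nodes} the map $B\cap P^\circ\to\rho^{-1}(\F')$ extends to $B$. The extension agrees with $B\to V$. Therefore $y\in P^\circ$.

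\emph{The image.} Let $p=2$ and fix a tower with $-K_Y$ ample. The general curve arises from a section $q$ in the $16$-dimensional space $H^0(-2K_Y)$. The sections
$$cq+m^2,\qquad c\in k^*,\ m\in H^0(-K_Y),$$
define isomorphic covers of $Y$. So all five periods are constant on this $7$-dimensional set, and the image has dimension at most $9$.

On the other hand, a fibre of $\rho$ is a finite union of $G$-orbits, and the orbit of $q$ consists of the sextics $gq+m^2$ with $g\in\GL_3$ and $m$ any cubic. If such a sextic lies in $H^0(-2K_Y)$, then the four centres of the tower are among the finitely many zeros of $d(gq)$. This leaves finitely many $g$ up to scalars. For given $g$ the cubic $m$ is determined modulo $H^0(-K_Y)$. So the fibres have dimension at most $7$, and the image has dimension $9$.
\qed

\begin{remark}
The K3 surfaces in this image are unirational, hence supersingular. They are among the inseparable double planes studied by Shimada \cite{Sh}.
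\end{remark}

\subsection{A smooth curve whose K3 surface degenerates}
Theorem \ref{domain} leaves open the possibility that $\Per$ at least carries $2$-integral points of $\M_6^\circ$ to $2$-integral points. This is also false.

\begin{theorem}\label{example}
Let $C$ be the normalization of the plane curve over $\bbQ$ defined by
$$q=(x^3+y^3)^2+x^3z^3+xyz^4.$$
Then $C$ has genus six and has good non-special reduction at $2$. For odd $\ell$, the inertia group at $2$ has infinite image on $H^2(X_C\otimes\overline{\bbQ},\bbQ_\ell)$. In particular, for $p=2$ the period $\Per(C)$ does not extend to an $R$-point of $\M$.
\end{theorem}
\proof
The form $q$ vanishes doubly along $(0:0:1)$ and along the three points $z=x^3+y^3=0$. These four points form an \'etale scheme over $\bbZ_2$. Modulo $2$ the partial derivatives of $q$ are
$$z^3(x^2+yz),\qquad xz^4,\qquad x^3z^2,$$
so the reduced sextic has no other singular point. It has a node at the first point and ordinary cusps at the other three. It is irreducible, since its components could only meet at the node. Blowing up the four points gives a smooth model of $C$ and an $R$-point of $P$. The first assertion follows from Proposition \ref{curves}.

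Let $\varpi^3=4$, and substitute $w=x^3+y^3+2v$ and $z=\varpi t$ in $w^2=q$. After division by $4$ we obtain a second model of the double plane, over $\bbZ_2[\sqrt[3]2]$:
$$\mathcal X:\quad v^2+(x^3+y^3)v=x^3t^3+\varpi xyt^4.$$
Its geometric special fibre $\mathcal X_s$ has four singular points. Three are of type $A_2$ and lie over $t=x^3+y^3=0$. The fourth lies over $(0:0:1)$, and its leading form for the weights $(2,1,3)$ of $(x,y,v)$ is $v^2+y^3v-x^3$. The weighted blow-up resolves this point, with exceptional curve the elliptic curve $E:v^2+v=x^3$.

Setting $x=1$ shows that $\mathcal X_s$ is birational to the rational elliptic surface $v^2+(1+y^3)v=t^3$. Its resolution therefore has $H^1=0$, and the exact sequence of the resolution gives an injection
$$H^1(E,\bbQ_\ell)\hookrightarrow H^2(\mathcal X_s,\bbQ_\ell).$$
The family $\mathcal X$ is a flat local complete intersection of relative dimension two, so $R\Phi\,\bbQ_\ell[2]$ is perverse \cite[\S2]{Il}. Its support is finite, so the vanishing cycles are concentrated in degree two. Hence $H^2(\mathcal X_s)$ injects into $H^2$ of the geometric generic fibre. That fibre is RDP, so its $H^2$ injects into the cohomology of its resolution $X_C$.

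Thus a Frobenius element has eigenvalues of weight one on $H^2(X_C)$. The weight-monodromy theorem holds for surfaces \cite{RZ,dJ}. If inertia had finite image, it would make $H^2(X_C)$ pure of weight two, a contradiction.

If $\Per(C)$ were an $R$-point of $\M$, the period of the double plane would be an $R$-point of $\F$. It would lift to the Shimura stack over a finite extension of $\bbZ_2$, and by (M3) inertia would have finite image.
\qed

\begin{remark}
The last step uses only that the $\ell$-adic local system extends to a finite cover of the model. So $\Per$ does not extend to a morphism from $\M_6^\circ$ over $\bbZ$ to any model of $\D/\Gamma$ with this property.
\end{remark}

\end{document}
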